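\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Atoms}{\mathbb{A}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\row}{\mathit{row}}
\newcommand{\orb}{\mathtt{orb}}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^\star}}
\newcommand{\NLStar}{\ensuremath{\mathtt{NL}^\star}}
\newcommand{\nLStar}{\ensuremath{\nu\mathtt{L}^\star}}
\newcommand{\nNLStar}{\ensuremath{\nu\mathtt{NL}^\star}}

\title{Learning Nominal Automata: Termination by Counting Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Moerman, Sammartino, Silva, Klin and
Szynwelski that their algorithm \nLStar\ learns every nominal regular language.
The proof counts orbits of pairs of target states. It does not compare
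hypotheses, and it needs no analysis of their supports or local symmetries.
The same approach recovers the original query bounds and the correctness of the
non-deterministic algorithm \nNLStar.
\end{abstract}

\section{Introduction}

Active learning builds an automaton model of a system by putting questions to
it. The standard method is Angluin's algorithm \LStar~\cite{Angluin}, which
terminates because its hypotheses keep gaining states and never have more
states than the target.

Systems that handle data call for infinite alphabets. Nominal
automata~\cite{BKL} model such systems by state spaces that are finite only up
to renaming of data values, that is, that have finitely many \emph{orbits}.
Moerman, Sammartino, Silva, Klin and Szynwelski~\cite{MSSKS} showed that \LStar\
still works in this setting if it adds whole orbits of words to its table. The
resulting algorithm is called \nLStar.

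The termination argument does not carry over as easily, since the learner can
make progress without gaining an orbit of states. The proof in~\cite{MSSKS}
therefore distinguishes three kinds of progress: an orbit appears, a support
grows, or a local symmetry disappears. It makes this distinction once for new
columns, and again for counterexamples, through a lemma that compares a
hypothesis with other automata that fit the table. Later
proofs~\cite{US,NTS} are more general, but they establish their chain conditions
by the same analysis of orbits, supports and symmetry groups.

We show that this analysis can be avoided. With the algorithms of~\cite{MSSKS}
left unchanged, the paper contains:
\begin{itemize}
\item A self-contained proof that \nLStar\ terminates with the minimal automaton
(Theorem~\ref{thm:main}; this is \cite[Theorem~2]{MSSKS}). It rests on two
lemmas of a few lines each.
\item A derivation of the bound of~\cite{MSSKS} on equivalence queries, with the
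same constants (Theorem~\ref{thm:bound}).
\item A proof by the same method that \nNLStar\ terminates with the canonical
residual automaton (Theorem~\ref{thm:nfa}; this is \cite[Theorem~4]{MSSKS}).
\end{itemize}

Section~\ref{sec:overview} explains the idea on an example, and
Section~\ref{sec:prelim} fixes notation. The main proof is in
Section~\ref{sec:correct}; it does not depend on the query bounds of
Section~\ref{sec:queries} or on the non-deterministic case in
Section~\ref{sec:nfa}. Section~\ref{sec:related} compares it with earlier proofs
and credits its ingredients, and Section~\ref{sec:discussion} concludes.

\section{Overview of the approach}\label{sec:overview}

The learner keeps a set $S$ of words that lead to states and a set $E$ of words
that test states. We follow its progress inside the minimal target automaton,
which stays fixed during the run, by asking two questions. Which states does
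$S$ reach? Which \emph{pairs} of states does $E$ fail to separate?

Take the target from \cite[Section~4.2]{MSSKS}. Its states are $q_0$, $q_x$ and
$q_{xy}$, of which $q_0$ is initial and the $q_{xy}$ are final. For distinct data
values $x,y,z$, the transitions are
\[
q_0\xrightarrow{x}q_x,\quad q_x\xrightarrow{x}q_0,\quad
q_x\xrightarrow{y}q_{xy},\quad q_{xy}\xrightarrow{x}q_0,\quad
q_{xy}\xrightarrow{y}q_x,\quad q_{xy}\xrightarrow{z}q_{xy}.
\]
Starting from $S=E=\{\epsilon\}$, the learner conjectures the empty language.
Suppose it receives the counterexample $ab$. Now $S$ contains $\epsilon$ and $a$.
They look alike to $E$, but appending $b$ tells them apart, so the table is
inconsistent and all one-letter words are added to $E$. After this, the only
pairs of distinct states that $E$ fails to separate are the pairs
$(q_{xy},q_{yx})$. They cause a second inconsistency, as $abbc$ is accepted and
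$babc$ is not. Adding the orbit of $bc$ to $E$ separates them too.

In terms of the learner's own states, the first extension of $E$ creates an
orbit and enlarges supports, while the second breaks a local symmetry. In terms
of the target, both do the same thing: they remove at least one orbit from the
set of unseparated pairs. There are finitely many orbits of pairs, so $E$ is
extended finitely often. Moreover, as in the example, every counterexample
forces an extension of $E$.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of~\cite{BKL,Pitts}. Fix a countably infinite set
$\Atoms$ of \emph{atoms}, and let its permutations act on a set $X$. A set
$C\subseteq\Atoms$ \emph{supports} $x\in X$ if $\pi x$ depends only on the
restriction of $\pi$ to $C$. We call $X$ \emph{nominal} if each element has a
finite support. Its \emph{dimension} is the least $k$ such that each element has
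a support of size at most $k$. The \emph{orbit} $\orb(x)$ consists of all
$\pi x$, and $X$ is \emph{orbit-finite} if it has finitely many orbits.
Permutations act elementwise on tuples, words and subsets. A subset is
\emph{equivariant} if it is a union of orbits, and a function is equivariant if
its graph is. Equivariant subsets and equivariant images of orbit-finite sets
are clearly orbit-finite.

The only further fact we need is the standard one that products preserve
orbit-finiteness. We prove it in a form that will also give the query bound.

\begin{lemma}\label{lem:pairs}
Let $X$ be a nominal set with $n$ orbits and dimension $k$. Let $B$ be a set of
$2k$ atoms, and $G$ the finite group of permutations that fix all atoms outside
$B$. Choose orbit representatives $x_1,\dots,x_n$ with supports $C_i\subseteq B$
of size at most $k$. Then every orbit of $X\times X$ contains a pair
$(x_i,gx_j)$ with $g\in G$. In particular, $X\times X$ is orbit-finite.
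\end{lemma}
\begin{proof}
Every orbit contains a pair $(x_i,\pi x_j)$. Since $|C_i\cup\pi C_j|\le 2k$,
some permutation $\sigma$ fixes $C_i$ pointwise and maps $\pi C_j$ into $B$. Then
$\sigma\pi$ agrees on $C_j$ with some $g\in G$, so $\sigma$ sends the pair to
$(x_i,gx_j)$.
\end{proof}

Applied to a disjoint union, the lemma covers products of different sets too.

Let the alphabet $A$ be any orbit-finite nominal set. A \emph{nominal NFA} is an
automaton over $A$ with an orbit-finite nominal set of states and equivariant
sets of initial states, final states and transitions. If it is deterministic
and complete, it is a \emph{nominal DFA}, and its language is \emph{nominal
regular}. We write $\lang(M)$ for the language of an automaton $M$, and
$\lang(r)$ for the language accepted from a state $r$.

Fix a nominal regular target $\lang\subseteq A^\star$. Its \emph{residuals} are
the languages $u^{-1}\lang=\{v\mid uv\in\lang\}$, and we put
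\[
Q=\{u^{-1}\lang\mid u\in A^\star\}.
\]
This is an orbit-finite nominal set, being the image of the reachable states of
a nominal DFA for $\lang$ under the equivariant map $r\mapsto\lang(r)$. A DFA for
$\lang$ is \emph{minimal} if its states are reachable and accept pairwise
different languages; the same map then identifies its state space with $Q$.
From now on, $n$ is the number of orbits of $Q$ and $k$ is its dimension.

\section{Learning nominal DFAs}\label{sec:dfa}

We recall \nLStar\ from~\cite{MSSKS}. The learner may ask whether a word is in
$\lang$ (a \emph{membership query}) and whether an automaton accepts $\lang$ (an
\emph{equivalence query}). A negative answer to the latter comes with a
\emph{counterexample}, a word that the automaton classifies wrongly.

An \emph{observation table} is a pair $(S,E)$ of equivariant, orbit-finite sets
of words, both containing $\epsilon$. We regard rows as subsets of $E$:
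\[
\row(u)=u^{-1}\lang\cap E .
\]
The table is \emph{closed} if $\row(SA)\subseteq\row(S)$. It is
\emph{consistent} if $\row(s_1)=\row(s_2)$ implies $\row(s_1a)=\row(s_2a)$ for all
$s_1,s_2\in S$ and $a\in A$. A closed and consistent table defines the
\emph{hypothesis} $M(S,E)$, with state space $\row(S)$, initial state
$\row(\epsilon)$ and transitions $\row(s)\xrightarrow{a}\row(sa)$ for $s\in S$. A
state is final if it contains $\epsilon$. Since $\row$ is equivariant, $M(S,E)$
is a nominal DFA.

\begin{figure}[t]
\centering
\fbox{\begin{minipage}{0.94\linewidth}
Start with $S=E=\{\epsilon\}$ and repeat the following.
\begin{enumerate}
\item As long as the table is not both closed and consistent:
\begin{description}
\item[Row step.] If it is not closed, choose $s\in S$ and $a\in A$ with
$\row(sa)\notin\row(S)$, and add $\orb(sa)$ to $S$.
\item[Column step.] If it is not consistent, choose $s_1,s_2\in S$, $a\in A$ and
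$e\in E$ such that $\row(s_1)=\row(s_2)$ and exactly one of $s_1ae$, $s_2ae$ is
in $\lang$, and add $\orb(ae)$ to $E$.
\end{description}
\item Ask an equivalence query for $M(S,E)$, and return $M(S,E)$ if it is correct.
\item \textbf{Counterexample step.} Otherwise, given a counterexample $t$, add
all prefixes of the words in $\orb(t)$ to $S$.
\end{enumerate}
\end{minipage}}
\caption{The algorithm \nLStar\ of~\cite{MSSKS}.}\label{fig:alg}
\end{figure}

The algorithm is shown in Figure~\ref{fig:alg}. Each step adds finitely many
orbits and keeps $S$ prefix-closed. One membership query for each orbit of
$(S\cup SA)\times E$ fills the table, and by Lemma~\ref{lem:pairs} these are
finitely many. As in~\cite{MSSKS}, the individual tests and operations on
orbit-finite sets are taken as primitives.

\subsection{Correctness}\label{sec:correct}

A hypothesis is already right about any words that can be added to $S$, together
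with their prefixes, without causing an inconsistency.

\begin{lemma}\label{lem:run}
Let $(S,E)$ be closed, and let $(S',E)$ be consistent, where $S'\supseteq S$ is
prefix-closed. After reading a word $u\in S'$, the automaton $M(S,E)$ is in state
$\row(u)$. In particular, it accepts $u$ if and only if $u\in\lang$.
\end{lemma}
\begin{proof}
The table $(S,E)$ inherits consistency, so $M(S,E)$ is defined. The claim holds
for $\epsilon$. Let $ua\in S'$. By induction, the state after $u$ is $\row(u)$.
Being a state, it equals $\row(s)$ for some $s\in S$. The next state is therefore
$\row(sa)$, which equals $\row(ua)$ because $(S',E)$ is consistent.
\end{proof}

\begin{theorem}\label{thm:main}
For every nominal regular language $\lang$, and for all choices made by the
learner and the teacher, \nLStar\ terminates and returns the minimal nominal DFA
for $\lang$.
\end{theorem}
\begin{proof}
Consider the equivariant sets
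\[
R=\{s^{-1}\lang\mid s\in S\}\subseteq Q
\qquad\text{and}\qquad
K=\{(p,q)\in Q\times Q\mid p\cap E=q\cap E\}.
\]
During a run, $R$ can only grow and $K$ can only shrink. We bound the number of
steps of each kind.

A \emph{row step} adds the orbit of $(sa)^{-1}\lang$ to $R$. This residual was
not in $R$, since $\row(sa)\notin\row(S)$. As $R$ starts with one orbit, there
are at most $n-1$ row steps.

A \emph{column step} removes the orbit of $(s_1^{-1}\lang,\,s_2^{-1}\lang)$ from
$K$, since these residuals agree on the old $E$ and differ on $ae$. By
Lemma~\ref{lem:pairs}, there are finitely many column steps.

A \emph{counterexample step} makes the table inconsistent, for otherwise the
hypothesis would have classified $t$ correctly, by Lemma~\ref{lem:run}. Adding
rows cannot remove an inconsistency, so a column step occurs before the next
equivalence query. Hence there are no more counterexample steps than column
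steps.

Thus the algorithm stops, and it stops only with a hypothesis that accepts
$\lang$. By Lemma~\ref{lem:run} with $S'=S$, each state $\row(s)$ of this
hypothesis is reached by $s$, and so accepts $s^{-1}\lang$. Different rows come
from different residuals, so the hypothesis is minimal.
\end{proof}

\subsection{Query complexity}\label{sec:queries}

The number of orbits of $Q\times Q$ can be exponential in $k$. Lagrange's theorem
gives a much better bound on how often $K$ shrinks. Put $\ell=k\log_2(2k)$, with
$\ell=0$ if $k=0$.

\begin{theorem}\label{thm:bound}
The algorithm \nLStar\ makes at most $n-1+n\ell$ column steps, and hence at most
$n+n\ell$ equivalence queries.
\end{theorem}
\begin{proof}
Take $G$ and representatives $q_1,\dots,q_n$ of $Q$ as in Lemma~\ref{lem:pairs}.
Put $r_i=q_i\cap E$, so that $gr_i=gq_i\cap E$ for $g\in G$. Let
$G_i=\{g\in G\mid gr_i=r_i\}$, and let $c$ be the number of distinct sets among
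the $G$-orbits $Gr_1,\dots,Gr_n$. These data change only at column steps. Consider
such a step, and mark the new values with primes. Any equation $r_i'=gr_j'$ gives
$r_i=gr_j$ on intersecting with $E$. So $c'\ge c$, and $G_j'\subseteq G_j$ for all
$j$.

The step removes an orbit from $K$, and this orbit contains a pair $(q_i,gq_j)$
with $g\in G$. Thus $r_i=gr_j$ and $r_i'\ne gr_j'$. If $c'=c$, then $r_i'=hr_j'$
for some $h\in G$. In that case $hr_j=gr_j$ and $hr_j'\ne gr_j'$, so
$h^{-1}g\in G_j\setminus G_j'$.

Every column step therefore increases $c$ or at least doubles some index
$[G:G_j]$. We have $1\le c\le n$. Also $[G:G_j]=|Gr_j|\le(2k)^k=2^\ell$, because
$gr_j$ is determined by the values of $g$ on at most $k$ atoms of $B$. This bounds
the column steps. Each equivalence query but the last yields a counterexample,
and there are no more of those than column steps.
\end{proof}

The number $N=n+n\ell=n+n(k+k\log_2k)$ is the bound obtained in
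\cite[Lemma~5]{MSSKS}. The bounds on the table in \cite[Lemma~6]{MSSKS} follow at
once. A row or column step adds one orbit and raises the maximal word length by
at most one. So, if counterexamples have length at most $m$, then $S$ has at most
$n+mN$ orbits, of words of length at most $n+m$, and $E$ has at most $N$ orbits,
of words of length at most $N$. The bound on membership queries, which counts the
orbits of $(S\cup SA)\times E$, is therefore unchanged as well.

\section{Learning nominal NFAs}\label{sec:nfa}

The algorithm \nNLStar\ of~\cite{MSSKS} is the nominal version of
\NLStar~\cite{BHKL}. The target $\lang$ is still nominal regular.

Call a member of a family of sets \emph{prime} if it is not the union of the
members strictly contained in it. If a prime is a union of members, it is
therefore one of them. The \emph{canonical residual automaton} (canonical RFSA)
of $\lang$ has the primes of $Q$ as states. A state $p$ is initial if
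$p\subseteq\lang$ and final if $\epsilon\in p$, and $p\xrightarrow{a}q$ if
$q\subseteq a^{-1}p$.

For a table $(S,E)$, put $U=S\cup SA$, and let $P$ consist of the primes of the
family $\row(U)$ that belong to $\row(S)$. The table is \emph{RFSA-closed} if every
row in $\row(SA)$ is a union of members of $P$. It is \emph{RFSA-consistent} if
$\row(s_1)\subseteq\row(s_2)$ implies $\row(s_1a)\subseteq\row(s_2a)$ for all
$s_1,s_2\in S$ and $a\in A$. A table with both properties defines a nominal NFA
$H(S,E)$ with state space $P$. A state $r$ is initial if
$r\subseteq\row(\epsilon)$ and final if $\epsilon\in r$. The $a$-successors of a
state $\row(s)$, where $s\in S$, are the states contained in $\row(sa)$.

The algorithm follows Figure~\ref{fig:alg} with these notions and the following
steps.
\begin{description}
\item[Row step.] Choose $sa\in SA$ whose row is prime and not in $P$, and add
$\orb(sa)$ to $S$.
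\item[Column step.] Choose $s_1,s_2\in S$, $a\in A$ and $e\in E$ with
$\row(s_1)\subseteq\row(s_2)$, $s_1ae\in\lang$ and $s_2ae\notin\lang$, and add
$\orb(ae)$ to $E$.
\item[Counterexample step.] Add all suffixes of the words in $\orb(t)$ to $E$.
\end{description}
These steps keep $E$ suffix-closed.

To see that a row step is available when needed, note that no row $r$ satisfies
$r\subsetneq\pi r$. Only the values of $\pi$ on a finite support of $r$ matter, so
we could take $\pi$ of finite order $d$ and get
$r\subsetneq\pi r\subsetneq\dots\subsetneq\pi^dr=r$. A chain of rows thus meets each
orbit at most once, and by induction every row is a union of prime rows. Hence the
table is RFSA-closed exactly when all prime rows are in $P$. In that case every row
is a union of states.

\subsection{Correctness}

The next lemma, and the part of the theorem that identifies the output, follow
Bollig et al.~\cite{BHKL}. We include the arguments for completeness.

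\begin{lemma}\label{lem:columns}
Let $(S,E)$ be RFSA-closed and RFSA-consistent, with $E$ suffix-closed. Then
$\lang(r)\cap E=r$ for every state $r$ of $H(S,E)$, and
$\lang(H(S,E))\cap E=\lang\cap E$.
\end{lemma}
\begin{proof}
We show by induction on the length of a word in $E$ that a state accepts it if and
only if it contains it. For $\epsilon$ this is the definition. Let $ae\in E$. By
induction, a state $\row(s)$ accepts $ae$ if and only if $e$ belongs to some state
contained in $\row(sa)$. The union of these states is $\row(sa)$, so the condition
says $e\in\row(sa)$, that is, $ae\in\row(s)$. The second claim follows because the
union of the initial states is $\row(\epsilon)=\lang\cap E$.
\end{proof}

\begin{theorem}\label{thm:nfa}
For every nominal regular language $\lang$, the algorithm \nNLStar\ terminates, and
its output is isomorphic to the canonical RFSA of $\lang$.
\end{theorem}
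\begin{proof}
Suppose a run is infinite. As in Theorem~\ref{thm:main}, each row step adds an orbit
to $R\subseteq Q$, so $S$ and $U$ are eventually constant. After that, the
equivariant set
\[
I=\{(u,v)\in U\times U\mid\row(u)\subseteq\row(v)\}
\]
can only shrink, so it is eventually constant by Lemma~\ref{lem:pairs}. After that,
the equivariant set $V=\{u\in U\mid\row(u)\text{ is prime}\}$ can only grow: a row is
prime exactly when it contains a word that lies in no strictly smaller row, and such a
word remains a witness while $I$ is fixed. So $V$ too is eventually constant.

From then on there are no row or column steps, since they would change $S$ or $I$.
All further hypotheses are isomorphic, because $S$, $I$, $V$ and $S\cap\lang$ determine
them. But a counterexample to one of them is put into $E$, so the next one classifies
it correctly by Lemma~\ref{lem:columns}. This is a contradiction.

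It remains to identify the output, which accepts $\lang$. Let $P_w$ be the set of
states that it reaches on the word $w$. Then
\begin{equation}\label{eq:union}
w^{-1}\lang=\bigcup_{r\in P_w}\lang(r).
\end{equation}
Let $\row(s)$ be a state, with $s\in S$. Intersecting~\eqref{eq:union} with $E$ gives
$\row(s)=\bigcup P_s$, so $\row(s)\in P_s$ by primality. For states $r\subseteq r'$,
RFSA-consistency makes every $a$-successor of $r$ an $a$-successor of $r'$, whence
$\lang(r)\subseteq\lang(r')$. So~\eqref{eq:union} reduces to
$\lang(\row(s))=s^{-1}\lang$.

Thus each state accepts a residual, and by~\eqref{eq:union} each prime residual is
accepted by some state. If some $\lang(r)$ were not prime, then by~\eqref{eq:union} it
would be a union of languages $\lang(r')$ with $r'\ne r$, and intersecting with $E$
would contradict the primality of $r$. Hence $r\mapsto\lang(r)$ is an equivariant
bijection onto the prime residuals, with inverse $p\mapsto p\cap E$. It respects
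finality. A transition $\row(s)\xrightarrow{a}r$ implies
$\lang(r)\subseteq(sa)^{-1}\lang$, and this inclusion, intersected with $E$, gives back
$r\subseteq\row(sa)$. In the same way, $r$ is initial if and only if
$\lang(r)\subseteq\lang$. The bijection is therefore an isomorphism.
\end{proof}

\section{Related work}\label{sec:related}

The algorithms and the statements of all three theorems are due to Moerman et
al.~\cite{MSSKS}, building on~\cite{Angluin,BHKL}. Their proof for \nLStar\ bounds the
supports of rows, uses the agreement of a hypothesis with its whole table, and proves an
isomorphism criterion for automata that fit the table. It then examines orbits, supports
and local symmetries. The proof of Theorem~\ref{thm:main} needs none of these steps.
Their proof for \nNLStar\ already counts orbits of an inclusion relation. That relation
is on the current rows, which split as the run proceeds, so supports and symmetries still
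have to be tracked. We avoid this by putting the relation on a fixed set.

The closest later work is that of Urbat and Schr\"oder~\cite{US}. They prove termination
of a categorical \LStar\ from chain conditions on subobjects and quotients of the minimal
automaton; Colcombet, Petri\c{s}an and Stabile~\cite{CPS} make a similar assumption. The
idea of measuring progress in the target belongs to these works, and our $R$ and $K$
describe such a subobject and such a quotient. For nominal sets, \cite{US} verifies the
condition on quotients by reducing to one orbit and considering support sizes and
subgroups of a symmetric group. Nakanishi, Takata and Seki~\cite{NTS} treat tree automata
over any symmetry with least supports. Their chain condition is derived from the
representation of orbits by supports and local symmetries.

Our two lemmas also have precedents. Working with a bounded number of data values, as in
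Lemma~\ref{lem:pairs}, goes back to Kaminski and Francez~\cite{KF}. That a counterexample
produces an inconsistency is known for finite alphabets, and van Heerdt, Sammartino and
Silva~\cite{HSS} use a version of this fact. Finally, a shrinking equivariant relation on
pairs of states is the basis of Moore's minimisation algorithm for nominal automata; see
Venhoek, Moerman and Rot~\cite{VMR}. Our contribution is to observe that these elementary
facts suffice for \nLStar\ as originally stated.

Other work changes the algorithm or the question. Moerman and Sammartino~\cite{MS} modify
\nNLStar\ to learn all languages of residual nominal automata, a larger class than the one
in Theorem~\ref{thm:nfa}. Zhou~\cite{Zhou} studies query bounds for the class of nominal
DFAs. Fujinami~\cite{Fujinami} adapts \nLStar\ to build hypotheses without local
symmetries, for the sake of an efficient representation.

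\section{Discussion and future work}\label{sec:discussion}

The count of steps in Theorem~\ref{thm:main} uses only that $Q\times Q$, and hence $Q$, is
orbit-finite. This remains true if permutations are restricted to any group with finitely
many orbits on each $\Atoms^d$, such as the monotone bijections of $\mathbb{Q}$. Indeed, if
tuples $\bar a$ and $\bar b$ of atoms support $p$ and $q$, then the orbit of
$(\pi\bar a,\rho\bar b)$ determines the orbit of $(\pi p,\rho q)$. So \nLStar\ takes
finitely many steps over all such atoms, whether or not least supports exist. Executing
the steps requires, as usual, that the set operations be computable.

Theorem~\ref{thm:bound} and Section~\ref{sec:nfa} use more, namely that a finite partial
injection of atoms extends to a permutation of a finite set. It would be interesting to
know for which other atoms the descending chains of equivariant equivalence relations on
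$Q$ have length polynomial in $n$ and $k$. By the proof of Theorem~\ref{thm:main}, any such
bound carries over to the number of equivalence queries.

\end{document}
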